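\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathptmx,amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{prob}{Problem}
\newenvironment{prf}{{\noindent\it Proof}\quad}{\hfill $\square$\par}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}

\title{On Higher Abel-Jacobi Maps of Lagrangian Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Bai proved that the Abel-Jacobi map of a complete Lagrangian family on a projective hyper-Kähler manifold is trivial when the weight $1$ Hodge structures of its fibers vary maximally. We prove that, under the same hypotheses, all the higher Abel-Jacobi maps are trivial. The Bloch-Beilinson conjecture therefore implies that the fibers are rationally equivalent. On manifolds of $K3^{[n]}$ or generalized Kummer type, the vanishing extends to differences of homologous members of distinct families. We obtain rational equivalence without any conjecture when the base has no cusps in codimension $1$ in the Chow variety.
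\end{abstract}

\section{Introduction}
Throughout, $X$ is a projective hyper-Kähler manifold of dimension $2n$, with symplectic form $\sigma$ and ample class $h$.

\begin{defi}[\cite{Bai}]
A \emph{Lagrangian family} consists of morphisms $p:\mathcal L\to B$ and $q:\mathcal L\to X$, where $\mathcal L$ and $B$ are smooth, connected and quasi-projective, $p$ is flat and projective, and the map $j_b:L_b=p^{-1}(b)\to X$ is birational onto a Lagrangian subvariety for general $b$. We call it \emph{complete} if it satisfies the condition
\begin{quote}
$\clubsuit$ The map $\theta:T_{B,b}\to H^0(L_b,\Omega_{L_b})$, $u\mapsto u\lrcorner q^*\sigma$, is bijective for general $b$.
\end{quote}
It has \emph{maximal variation} if the period map of $R^1p_*\Q$ is an immersion at a general point.
\end{defi}

By~\cite{VoisinLag}, the family of all deformations of a smooth Lagrangian subvariety is complete. Voisin conjectured in~\cite{VoisinCoisotrope} that homologous constant cycle Lagrangian subvarieties are rationally equivalent. Bai~\cite{Bai,BaiThesis} asked what happens for Lagrangian subvarieties that move.

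\begin{prob}\label{Problem}
When is the map $\psi_{\mathcal L}:B\to CH^n(X)$, $b\mapsto q_*(L_b)$, constant? When is $\psi_{\mathcal L}(b)$ determined by its cohomology class?
\end{prob}

The main theorem of~\cite{Bai} treats the first obstruction. For a complete family of maximal variation, the cycles $\psi_{\mathcal L}(b)-\psi_{\mathcal L}(b')$ have zero image in the intermediate Jacobian $J^{2n-1}(X)$. Examples on generalized Kummer varieties in the same paper show that maximality is needed. This theorem gives no information when $X$ has no odd cohomology, which is the case for the types $K3^{[n]}$, OG6 and OG10.

Here we treat all the Hodge-theoretic obstructions. A cycle $z\in CH^n(X)_\Q$ spreads out to a cycle on the total space of a family defined over $\overline\Q$. Let $\cl(z)$ be the absolute Hodge cohomology class of this cycle, taken in the limit over all spreads (see Section~\ref{SectionFormula}). Its components $\cl_0(z),\cl_1(z),\cl_2(z),\dots$ are the cohomology class, the Abel-Jacobi invariant, and the \emph{higher Abel-Jacobi invariants} studied by Asakura, M.~Saito, Lewis and Green-Griffiths~\cite{Asakura,Saito,Lewis,GG}. The map $\cl$ is injective under the following form of the Bloch-Beilinson conjecture (see~\cite{Lewis} and~\cite[Theorem 0.4]{Saito}):
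\begin{quote}
(BB) On a smooth quasi-projective variety over $\overline\Q$, a $\Q$-cycle defined over $\overline\Q$ with zero cohomology class and zero Abel-Jacobi invariant is rationally equivalent to $0$.
\end{quote}

\begin{thm}\label{MainTheorem}
For a complete Lagrangian family of maximal variation, $\cl(\psi_{\mathcal L}(b))$ is independent of $b\in B$. In other words, the Abel-Jacobi maps of all orders of the family are trivial.
\end{thm}

The hypotheses are exactly those of~\cite{Bai}. The theorem proved there is the statement about $\cl_1$, since a holomorphic map $B\to J^{2n-1}(X)$ with torsion values is constant. We can also compare different families.

\begin{thm}\label{ThmHomologous}
Assume that $X$ satisfies the Lefschetz standard conjecture. Let $z$ be a $\Q$-linear combination of members of any number of complete Lagrangian families of maximal variation. If $z$ is homologous to $0$, then $\cl(z)=0$.
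\end{thm}

The assumption on $X$ holds for $K3^{[n]}$ type~\cite{CM} and for generalized Kummer type (see~\cite[Proposition 4.3]{WW} and the references there).

\begin{cor}
Under \textup{(BB)}, the map $\psi_{\mathcal L}$ in Theorem~\ref{MainTheorem} is constant in $CH^n(X)_\Q$, and the cycle $z$ in Theorem~\ref{ThmHomologous} is zero.
\end{cor}

Without maximality we have a criterion whose case $k=1$ corresponds to the one in~\cite{Bai}.

\begin{prop}\label{Criterion}
Consider a complete Lagrangian family. If $\cl\circ\psi_{\mathcal L}$ is constant, then for general $b$ the map
\begin{equation}\label{GysinMap}
j_{b*}:\textstyle\bigwedge^kH^0(L_b,\Omega_{L_b})\to H^{n+k,n}(X)
\end{equation}
is zero for all $k\geq1$. The converse holds if $n=2$, or if $X$ satisfies the generalized Hodge conjecture.
\end{prop}

We do not know how to remove (BB) from the corollary in general. For a single family, a condition on the boundary can replace it.

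\begin{thm}\label{ThmRational}
Consider a complete Lagrangian family of maximal variation. Let $Z$ be the closure of the image of $B$ in the Chow variety of $X\subset\mathbb P^N$. Assume that the normalization $\bar B\to Z$ is unramified outside a subset of codimension at least $2$. Then $\bar B$ is rationally connected, and $\psi_{\mathcal L}:B\to CH^n(X)$ is constant.
\end{thm}

The main tool is a formula expressing the $k$-th invariant of any Lagrangian subvariety through the $k$-th power of a single extension class. For a curve on a surface, this class is one of the two extensions in Green's higher Abel-Jacobi map~\cite{Green}. We also need to know that the monodromy group of $R^1p_*\Q$ is virtually dense in a product of symplectic groups. For Lagrangian fibrations of primitive symplectic varieties, the corresponding result is due to Varvak~\cite{Varvak}, who uses the singular fibers. We have no control on singular fibers, so we start instead from the cubic condition of Donagi and Markman~\cite{DM}, as in~\cite{Bai}.

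Section~\ref{SectionFormula} contains the formula. In Section~\ref{SectionMaxVar} we determine the monodromy and prove Theorem~\ref{MainTheorem}. Sections~\ref{SectionHomologous}, \ref{SectionCriterion} and~\ref{SectionRational} prove Theorem~\ref{ThmHomologous}, Proposition~\ref{Criterion} and Theorem~\ref{ThmRational}, respectively.

\section{A Formula}\label{SectionFormula}
\subsection*{Higher Abel-Jacobi Invariants}
We follow~\cite{Saito}. Let $R\subset\CC$ be a smooth finitely generated $\overline\Q$-algebra over which the varieties, morphisms and cycles under discussion are defined. Put $S=\mathrm{Spec}(R\otimes_{\overline\Q}\CC)$. Our objects are the fibers, at the point $s_0\in S$ given by $R\subset\CC$, of their \emph{spreads} over $S$. We enlarge $R$ whenever necessary.

We work in the derived category $D(S)$ of mixed Hodge modules~\cite{MHM}, with its symmetric tensor product~\cite{MSS}. All our complexes have smooth cohomology objects. We index these objects and the truncations as for the underlying complexes of local systems. Tensor products of such complexes satisfy the Künneth formula. A \emph{variation} means a polarizable variation of pure Hodge structures; these form a semisimple category. Tate twists are omitted.

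For $Y$ smooth and projective, let $R\Gamma(Y)\in D(S)$ be the direct image of $\Q$ from the spread of $Y$. It is isomorphic to $\bigoplus_iH^i(Y)[-i]$, where $H^i(Y)$ is viewed as a variation on $S$. We fix such a decomposition for $X$.

A cycle $z\in CH^n(X)_\Q$ has a class $\cl(z)\in\varinjlim_R\mathrm{Hom}_{D(S)}(\Q,R\Gamma(X)[2n])$. By Poincaré duality, we regard it as a morphism
\[\cl(z):R\Gamma(X)\to\Q[-2n].\]
If $z=j_*[L]$ with $L$ smooth and projective, this is $j^*$ followed by the trace map of $L$. The components of $\cl(z)$ are classes $\cl_k(z)\in\mathrm{Ext}^k(H^{2n+k}(X),\Q)$, which are zero for $k<0$.

\begin{lmm}\label{Detection}
Assume that $\cl_i(z)=0$ for all $i<k$.\\
(a) Let $E$ be a variation and $u:E[-2n-k]\to R\Gamma(X)$ a morphism. Then $\cl(z)\circ u=0$ if and only if $\cl_k(z)$ vanishes on the image of $E$ in $H^{2n+k}(X)$.\\
(b) Let $Y\to X$ be a morphism with $Y$ smooth, projective and of dimension $<n$. Then $\cl_k(z)$ vanishes on the image of the Gysin map in $H^{2n+k}(X)$.
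\end{lmm}
\begin{prf}
(a) The components of $u$ in $H^i(X)[-i]$ vanish for $i>2n+k$, and are killed by $\cl(z)$ for $i<2n+k$. Thus $\cl(z)\circ u=\cl_k(z)\circ H^{2n+k}(u)$. The surjection of $E$ onto its image splits, which gives the claim.

(b) The composite of $\cl(z)$ with the Gysin morphism in $D(S)$ is the class of the pull-back of $z$, and this pull-back lies in $CH^n(Y)_\Q=0$. Now apply (a).
\end{prf}

\subsection*{Lagrangian Subvarieties}
Let $q_X$ be the Beauville-Bogomolov-Fujiki form and $T\subset H^2(X,\Q)$ the orthogonal complement of $NS(X)$. It is the smallest rational subspace whose complexification contains $\sigma$, and it extends to a variation on $S$.

The map $\sigma^a:H^{n-a,s}(X)\to H^{n+a,s}(X)$ is bijective for $a\geq 0$, and so is its conjugate. For $r+s=2n+k$ with $k\geq0$, this gives
\begin{equation}\label{Types}
H^{r,s}=\sigma^{r-n}\bar\sigma^{s-n}H^{2n-r,2n-s}\quad\text{if } r,s\geq n,\qquad
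H^{r,s}\subset\sigma^{k+1}H^{2n-k-2}(X,\CC)\quad\text{if } s<n,
\end{equation}
and the conjugate inclusion if $r<n$. In particular,
\begin{equation}\label{Surjective}
H^{2n+k}(X)=T^k\cdot H^{2n-k}(X).
\end{equation}
The chosen decomposition and the cup product define morphisms
\[m_{k,l}:T[-2]^{\otimes k}\otimes H^l(X)[-l]\to R\Gamma(X).\]

Let $j:L\to X$ be a desingularization of a Lagrangian subvariety, and write $\cl(L)$ for $\cl(j_*[L])$. As $j^*\sigma=0$, the map $T\to H^2(L)$ is zero. Therefore $T[-2]\to R\Gamma(X)\to R\Gamma(L)$ lifts uniquely to $\tau_{\leq1}R\Gamma(L)$. Projecting the lift to $H^1(L)[-1]$ gives
\[\nu:T[-2]\to H^1(L)[-1],\qquad\text{that is,}\qquad\nu\in\mathrm{Ext}^1(T,H^1(L)).\]
The same construction applies to a smooth projective family of such $L$ over a smooth variety mapping to $S$, and commutes with base change. We also define a morphism of variations
\[\mu_k:H^1(L)^{\otimes k}\otimes H^{2n-k}(X)\to\Q,\qquad
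\alpha_1\otimes\dots\otimes\alpha_k\otimes\gamma\mapsto\int_L\alpha_1\cdots\alpha_k\,j^*\gamma .\]

\begin{prop}\label{Formula}
We have $\cl(L)\circ m_{k,l}=0$ for $k+l<2n$, and
\[\cl(L)\circ m_{k,2n-k}=\mu_k\circ(\nu^{\otimes k}\otimes\id).\]
\end{prop}
\begin{prf}
Since $j^*$ is multiplicative, $\cl(L)\circ m_{k,l}$ factors through the morphism
\[P=(\tau_{\leq1}R\Gamma(L))^{\otimes k}\otimes H^l(X)[-l]\to\Q[-2n]\]
given by the product and the trace on $L$. The cohomology of $P$ lies in degrees $\leq k+l$. So this morphism is zero if $k+l<2n$. If $k+l=2n$, it factors through $H^{2n}(P)[-2n]$. Here $H^{2n}(P)=H^1(L)^{\otimes k}\otimes H^l(X)$, and the induced map is $\mu_k$.
\end{prf}

Let $Q(\alpha,\beta)=\int_L\alpha\beta\,j^*h^{n-1}$ be the polarization of $H^1(L)$, and put
\[A(L)=Q\circ(\nu\otimes\nu)\in\mathrm{Ext}^2(T\otimes T,\Q).\]

\begin{lmm}\label{Quadratic}
Let $L,L'$ be as above and let $z$ be the difference of their cycles. If $\cl_0(z)=0$ and $\cl_1(z)=0$, then $A(L)=A(L')$.
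\end{lmm}
\begin{prf}
By Proposition~\ref{Formula}, $A(L)-A(L')$ is the restriction of $\cl(z)\circ m_{2,2n-2}$ to $T\otimes T\otimes h^{n-1}$. By Lemma~\ref{Detection}(a), we must show that $\cl_2(z)$ vanishes on $T^2h^{n-1}$. It vanishes on $T^3H^{2n-4}(X)$, by the first assertion of Proposition~\ref{Formula}. It also vanishes on $\Q h^{n+1}$, by Lemma~\ref{Detection}(b).

Verbitsky's relation says that $x^{n+1}=0$ for every $x\in H^2(X,\CC)$ with $q_X(x)=0$~\cite{Verbitsky}. Let $t\in T_\CC$ be non-isotropic and choose $s$ with $s^2q_X(t)=-q_X(h)$. Adding the relations for $x=h+st$ and $x=h-st$, we find
\[\binom{n+1}{2}q_X(h)\,t^2h^{n-1}\equiv q_X(t)\,h^{n+1}\pmod{T^3H^{2n-4}(X,\CC)}.\]
The squares of such $t$ span $\mathrm{Sym}^2T_\CC$. Hence $T^2h^{n-1}\subset\Q h^{n+1}+T^3H^{2n-4}(X)$.
\end{prf}

\section{Maximal Variations}\label{SectionMaxVar}
To prove that $\psi_{\mathcal L}$ or $\cl\circ\psi_{\mathcal L}$ is constant, we may replace $B$ by a finite étale cover of a dense open subset. Indeed, $\psi_{\mathcal L}$ is induced by a correspondence from a smooth compactification of $B$, on which every point is rationally equivalent to a $0$-cycle supported in the open subset.

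In this section the family is complete and of maximal variation. We may then assume that $p$ is smooth, and that both hypotheses hold at every point. We may also assume that the Zariski closure $G$ of the monodromy group of $V=R^1p_*\Q$ is connected, and that the monodromy is trivial modulo $3$. The group $G$ is semisimple~\cite[4.2.9]{Deligne}. Let $\fg$ be its complex Lie algebra. We use the same letter for a local system and its fiber at a base point.

We regard $\theta$ as an algebraic $1$-form on $B$ with values in $F^1V$. Its pairing with a locally constant family of loops in the $L_b$ is the fiber integral of the closed form $q^*\sigma$ over these loops. So $\theta$ is closed, and up to sign it represents the Leray component of $q^*\sigma$ in $H^1(B,V_\CC)$.

\subsection*{Monodromy}
For $\mathfrak a\subset\mathfrak{gl}(W)$, let $\mathfrak a^{(k)}$ be the space of homogeneous polynomial vector fields of degree $k+1$ on $W$ whose Jacobian matrix takes values in $\mathfrak a$. Thus $\mathfrak a^{(1)}$ consists of the symmetric bilinear maps $(u,v)\mapsto c_uv$ with all $c_u\in\mathfrak a$. The next lemma is a case of É.~Cartan's classification (see~\cite{KN}). We recall a proof.

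\begin{lmm}\label{Cartan}
Let $\mathfrak a\subset\fsp(W)$ be a complex semisimple Lie algebra acting irreducibly. If $\mathfrak a^{(1)}\neq0$, then $\mathfrak a=\fsp(W)$.
\end{lmm}
\begin{prf}
Consider the Lie algebra of vector fields $W\oplus\mathfrak a\oplus\mathfrak a^{(1)}\oplus\cdots$. By differentiation, a nonzero ideal contains a nonzero constant field. It then contains $W$ and $[W,\mathfrak a^{(1)}]\neq0$, so it is not abelian. If the algebra had finite dimension, it would be semisimple. The derivation given by the Euler field would then be inner, forcing $\id\in\mathfrak a$. Hence $\mathfrak a^{(k)}\neq0$ for arbitrarily large $k$.

Passing to Hamiltonians, we have $\mathfrak a\subset\mathrm{Sym}^2W^*$. The space $\mathfrak a^{(k)}$ is the annihilator of the degree $k+2$ part of the ideal generated by $\mathfrak a^\perp\subset\mathrm{Sym}^2W$. By the Nullstellensatz, this ideal has a zero $\ell\neq0$ in $W^*$, which means that $\ell^2\in\mathfrak a$. The orbit of $\ell$ under the connected group of $\mathfrak a$ is irreducible and spans $W^*$. So two general points $\ell_1,\ell_2$ of it have nonzero Poisson bracket. Since $\{\ell_1^2,\ell_2^2\}=4\{\ell_1,\ell_2\}\ell_1\ell_2$, we get $\ell_1\ell_2\in\mathfrak a$. These products span $\mathrm{Sym}^2W^*$.
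\end{prf}

\begin{prop}\label{Monodromy}
There is an orthogonal decomposition $V=\bigoplus_iV_i$ into rational subvariations such that $G=\prod_i\mathrm{Sp}(V_i)$. For each $i$, the differential of the period map of $V_i^\perp$ has kernel $\theta^{-1}(F^1V_i)$.
\end{prop}
\begin{prf}
\emph{Step 1: decomposition over $\CC$.} At any point of $B$ and for $u\in V^{1,0}$, let $c_u\in\mathrm{End}(V_\CC)$ be the derivative of the period map along $\theta^{-1}(u)$. It has type $(-1,1)$. Extend $c$ linearly by $c_u=0$ for $u\in V^{0,1}$. The closedness of $\theta$ gives $c_uv=c_vu$. This is the symmetry used in~\cite{DM,Bai}.

By the theorem of the fixed part~\cite[4.1.2]{Deligne}, $c_u$ kills the $G$-invariants in all tensor powers of $V$. As $G$ is reductive, $c_u\in\fg$. Thus $c$ and $c'=c+\bar c$ belong to $\fg^{(1)}$. By maximal variation, $c'_u\neq0$ for every $u\neq0$ in $V_\CC$.

Write $V_\CC=\bigoplus_\tau V_\tau$ with $V_\tau$ irreducible under $G$. For $u\in V_\tau$ and $v\in V_{\tau'}$ with $\tau\neq\tau'$, we have
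\begin{equation}\label{Blocks}
c_uv=c_vu\in V_\tau\cap V_{\tau'}=0,
\end{equation}
and likewise for $c'$. Hence the ideal $\fg_\tau\subset\fg$ of elements killing all summands other than $V_\tau$ is nonzero. Then $V_\tau=\fg_\tau V_\tau$ is orthogonal to the other summands, so it is symplectic. By Lemma~\ref{Cartan}, applied using $c'$, the image of $\fg$ in $\fsp(V_\tau)$ is everything. This algebra is simple, so $\fg_\tau=\fsp(V_\tau)$ and $\fg=\bigoplus_\tau\fsp(V_\tau)$.

In particular, $\mathrm{End}_G(V_\CC)$ is spanned by the projectors onto the $V_\tau$. By the theorem of the fixed part, this algebra has a Hodge decomposition. It has type $(0,0)$ because the algebra has no nilpotents. So the $V_\tau$ are compatible with the Hodge decomposition. They define algebraic subbundles, by regularity of the Gauss-Manin connection. Write $\theta=\sum\theta_\tau$. The assertion about kernels follows from (\ref{Blocks}) and maximal variation. It remains to show that each $V_\tau$ is defined over $\Q$.

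\emph{Step 2: there are no infinitesimal symmetries.} On the universal cover of $B$, write $\theta_\tau=d\varphi$ with $\varphi$ taking values in $V_\tau$ (compare~\cite{Hitchin}). The image of $d\varphi$ is $F^1V_\tau$, so locally $\varphi$ is a submersion onto a Lagrangian submanifold $\Lambda\subset V_\tau$. The map $\varphi$ is equivariant for an affine action of $\pi_1(B)$ whose linear part is the monodromy.

Let $\mathfrak h$ be the Lie algebra of affine symplectic vector fields tangent to $\Lambda$. By analytic continuation, it does not depend on the local piece $\Lambda$, so it is stable under $\pi_1(B)$. We claim that $\mathfrak h=0$. Its constant fields form a $G$-submodule contained in $F^1V_\tau$, which must be zero. So $\mathfrak h$ embeds in $\fsp(V_\tau)$ as a $G$-submodule. If $\mathfrak h\neq0$, then $\mathfrak h\cong\fsp(V_\tau)$, and its fields have a common zero by Whitehead's lemma. Their values then span $V_\tau$ at every other point. This contradicts tangency to $\Lambda$.

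\emph{Step 3: rationality.} Let $\mathcal F\to B$ be the algebraic bundle of symplectic frames of $V_\tau$. Given $(b,e)\in\mathcal F$, extend $e$ to a flat frame near $b$. Let $\Phi_N(b,e)$ be the $N$-jet at $0$ of the submanifold $\Lambda-\varphi(b)$, written in this frame. It is computed from finitely many covariant derivatives of $\theta_\tau$ at $b$. So $\Phi_N$ is an algebraic map to the variety of $N$-jets of submanifolds.

Using a flat trivialization, write tangent vectors to $\mathcal F$ at $(b,e)$ as $(u,\xi)\in T_{B,b}\oplus\fsp(V_\tau)$. Such a vector lies in $\ker d\Phi_N$ for all $N$ exactly when the field $x\mapsto\xi(x-\varphi(b))-\theta_\tau(u)$ is tangent to $\Lambda$. By Step 2, this means $\xi=0$ and $\theta_\tau(u)=0$. The kernels decrease with $N$ and always contain the horizontal lift of $\ker\theta_\tau$. For large $N$, they therefore equal this lift on a nonempty Zariski open subset of $\mathcal F$.

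Let $\Sigma$ be a connected component of a fiber of $\Phi_N$ in this open subset. It is a smooth algebraic variety, immersed in $B$ with tangent spaces $\ker\theta_\tau$. The tautological frame is flat on $\Sigma$, so $V_\tau$ has trivial monodromy there. The monodromy is rational, so the same holds for every Galois conjugate $V_{\tau'}$ of $V_\tau$.

Suppose that $\tau'\neq\tau$, and take $u\neq0$ in $F^1V_{\tau'}$ at a point of $\Sigma$. Then $\theta^{-1}(u)$ is tangent to $\Sigma$. The theorem of the fixed part on $\Sigma$ shows that $c_u$ kills $V_{\tau'}$. By (\ref{Blocks}), $c_u=0$, contradicting maximal variation. Hence $V_\tau$ is defined over $\Q$.
\end{prf}

\subsection*{Moving One Factor at a Time}
\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
Fix $i$ and put $W=V_i^\perp$. The decomposition $V=V_i\oplus W$ comes from a decomposition up to isogeny of the relative Albanese variety~\cite[4.4.3]{Deligne}. The period map of $W$ is a morphism from $B$ to a fine moduli space of polarized abelian varieties with level $3$ structure. By Proposition~\ref{Monodromy}, the connected components $\Gamma$ of its fibers are smooth, with tangent spaces $\theta^{-1}(F^1V_i)$. As $i$ varies, these spaces span $T_B$. So any two points of $B$ are joined by a finite chain of such subvarieties. It is therefore enough to prove $\cl(z)=0$ for $z=\psi_{\mathcal L}(b)-\psi_{\mathcal L}(b')$, with $b,b'$ in one $\Gamma$.

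Spread out $\Gamma$ to a smooth, topologically locally trivial morphism $\pi:\Gamma_S\to S$ with connected fibers and sections $b,b'$. Spread out also the family $\mathcal L|_\Gamma$ and the decomposition of its Albanese variety. The factor corresponding to $W$ is constant on $\Gamma$, so we may assume that $W$ is pulled back from $S$. Write $\nu=(\nu_i,\nu_W)$ and $Q=Q_i\oplus Q_W$ on $\Gamma_S$.

We claim that $b^*\nu_W=b'^*\nu_W$. The class $\nu_W$ is represented by an extension $E$ of $T$ by $W$ on $\Gamma_S$. On the fiber $\Gamma$, the underlying extension of local systems is classified by a $\Q$-linear map $T\to H^1(\Gamma,W)$. Its value on $\sigma$ is, up to sign, the class of the $W$-component of $\theta|_\Gamma$, which is zero. By the minimality of $T$, the map is zero. Thus $E$ has trivial monodromy on the fibers of $\pi$. The adjunction morphism $\pi^*R^0\pi_*E\to E$ is then an isomorphism, as one checks on local systems. So the extension is pulled back from $S$, and the claim follows.

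For $\gamma\in H^{2n-k}(X,\Q)$, the alternating form $\mu_k(\,\cdot\,,\gamma)$ on $V$ is invariant under $\pi_1(B)$, hence under $\mathrm{Sp}(V_i)$. The invariants of $\mathrm{Sp}(V_i)$ in $\bigwedge V_i^*$ have as a basis the exterior powers $Q_i^a$ with $0\leq2a\leq\dim V_i$. So there is a unique expression
\[\mu_k=\sum_aQ_i^a\wedge\mu_{k,a},\qquad\mu_{k,a}:\textstyle\bigwedge^{k-2a}W\otimes H^{2n-k}(X)\to\Q .\]
By flatness it holds on all of $\Gamma_S$, and the $\mu_{k,a}$ are morphisms of variations. They, and $Q_W$, are morphisms between variations pulled back from $S$. As $\pi$ has connected fibers, their restrictions along $b$ and $b'$ agree.

Put $A_i=Q_i\circ(\nu_i\otimes\nu_i)$. Permutations of the tensor factors commute with $\nu^{\otimes k}$. By Proposition~\ref{Formula}, $\cl(L_b)\circ m_{k,2n-k}$ is therefore a universal linear combination of the morphisms
\begin{equation}\label{Terms}
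(b^*A_i)^{\otimes a}\otimes b^*\big(\mu_{k,a}\circ(\nu_W^{\otimes(k-2a)}\otimes\id)\big),
\end{equation}
composed with permutations of the factors $T$. The second factor in (\ref{Terms}) is unchanged when $b$ is replaced by $b'$.

For $k=0,1$, only $a=0$ occurs. So Lemma~\ref{Detection}(a) and (\ref{Surjective}) give $\cl_0(z)=0$ and $\cl_1(z)=0$. Lemma~\ref{Quadratic} now gives $A(L_b)=A(L_{b'})$. Since
\[A(L_b)=b^*A_i+b^*\big(Q_W\circ(\nu_W\otimes\nu_W)\big),\]
we obtain $b^*A_i=b'^*A_i$. By (\ref{Terms}), $\cl(z)\circ m_{k,2n-k}=0$ for every $k$. Lemma~\ref{Detection}(a) and (\ref{Surjective}) give $\cl_k(z)=0$ for every $k$, by induction.
\end{proof}

\section{Homologous Lagrangian Subvarieties}\label{SectionHomologous}
Let $z$ be a homologically trivial combination of Lagrangian subvarieties, with desingularizations $j:L\to X$. Let $I_k\subset H^{2n+k}(X,\Q)$ be the sum of the spaces $j_*\bigwedge^kH^1(L,\Q)$. Let $K_k\subset H^{2n-k}(X,\Q)$ be its orthogonal for the Poincaré pairing. Both extend to variations on $S$. By the projection formula, $T\cdot I_k=0$.

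Denote by $N^{n+1}H^*(X)$ the space of classes supported in codimension $\geq n+1$. It is the sum of the Gysin images in Lemma~\ref{Detection}(b).

\begin{lmm}\label{Coniveau}
If $H^{2n+k}(X)=T^kK_k+N^{n+1}H^{2n+k}(X)$ for all $k\geq1$, then $\cl(z)=0$.
\end{lmm}
\begin{prf}
By Proposition~\ref{Formula}, $\cl(z)\circ m_{k,2n-k}$ vanishes on $T^{\otimes k}\otimes K_k$. Use both parts of Lemma~\ref{Detection} and induction on $k$.
\end{prf}

We recall the following facts from~\cite{LL,Verbitsky}. Let $U$ be a hyperbolic plane. Then $\fso(T\oplus U)$ acts on $H^*(X)$. The subalgebra $\fso(T)=\bigwedge^2T$ acts by derivations, and $\sigma\wedge\bar\sigma$ acts on $H^{r,s}$ by a nonzero constant times $r-s$. For non-isotropic $t\in T_\CC$, multiplication by $t$ and the degree operator belong to the $\mathfrak{sl}_2$-subalgebra $\fso(\CC t\oplus U_\CC)$. Its Weyl element $w_t$ acts on $T_\CC$ as the reflection $s_t$ in $t$.

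Let $\kappa\in H^4(X,\Q)$ be the image of the element of $\mathrm{Sym}^2T$ dual to $q_X|_T$.

\begin{lmm}\label{Injective}
Let $I\subset H^{2n+2a}(X,\Q)$ be a space of Hodge classes with $T\cdot I=0$. Then multiplication by $\kappa^a$ is injective on $M=\{m\in H^{2n-2a}(X,\Q):T^{2a}m\subset I\}$.
\end{lmm}
\begin{prf}
Let $m\in M$ be nonzero and $t$ non-isotropic. As $t^{2a+1}m=0$, the class $m$ is primitive for $t$. So $w_tm$ is a nonzero multiple of $t^{2a}m\in I_\CC$, and is killed by $\sigma\wedge\bar\sigma$. Hence $m$ is killed by
\[s_t\sigma\wedge s_t\bar\sigma=\sigma\wedge\bar\sigma-\frac{2}{q_X(t)}\,t\wedge\big(q_X(t,\sigma)\bar\sigma-q_X(t,\bar\sigma)\sigma\big).\]
Taking $t=\sigma+\bar\sigma$ shows that $\sigma\wedge\bar\sigma$ kills $m$. By density, $t\wedge(q_X(t,\sigma)\bar\sigma-q_X(t,\bar\sigma)\sigma)$ then kills $m$ for all $t$. Taking $t=\sigma+y$ and $t=\bar\sigma+y$ with $y\in T^{1,1}$, we see that $y\wedge\sigma$ and $y\wedge\bar\sigma$ kill $m$. Together with $\sigma\wedge\bar\sigma$, these elements generate $\fso(T_\CC)$.

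Thus $m$ is $\fso(T)$-invariant, and so are all the $w_tm$. The equivariant polynomial map $t\mapsto t^{2a}m$ is therefore invariant. It is nonzero, so it equals $q_X(t)^am'$ for some $m'\neq0$. Applying the $a$-th power of the Laplacian of $q_X|_T$ shows that $\kappa^am$ is a nonzero multiple of $m'$.
\end{prf}

\begin{proof}[Proof of Theorem~\ref{ThmHomologous}]
By Theorem~\ref{MainTheorem}, we may assume that each $L$ occurring in $z$ is a general member of its family. The map $j_*$ on $\bigwedge^kV$ is $G$-invariant, so its image is the image of $(\bigwedge^kV)^G$. By Proposition~\ref{Monodromy}, this space is spanned by products of the Hodge classes in $\bigwedge^2V_i$ dual to the $Q_i$. These map to divisor classes on $L$. So $I_k=0$ for odd $k$, and $I_k$ consists of algebraic classes for even $k$.

We check the hypothesis of Lemma~\ref{Coniveau}. For odd $k$, it follows from (\ref{Surjective}). Let $k=2a>0$. Under the Lefschetz standard conjecture, the homological motives generated by $X$ form a semisimple abelian rigid tensor category, with faithful exact Betti realization~\cite{Andre}. This category contains the $H^i(X)$, the cup product, and every space of algebraic classes. So it contains $T$, $I_k$, $K_k$ and $M=(T^kK_k)^\perp$. The class $\kappa$ is algebraic, because $q_X|_T$ is proportional to the pairing $\int_Xtt'h^{2n-2}$.

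Now $M=\{m:T^km\subset I_k\}$. By Lemma~\ref{Injective}, $\kappa^a$ embeds the motive $M$ in $I_k$. Hence $M$ is a sum of Tate motives, and so is its dual $H^{2n+k}(X)/T^kK_k$. By semisimplicity, $T^kK_k$ has a complement spanned by classes of cycles of codimension $n+a\geq n+1$.
\end{proof}

\section{A Criterion}\label{SectionCriterion}
\begin{proof}[Proof of Proposition~\ref{Criterion}]
We may assume that $p$ is smooth. For $k\geq1$ and a closed $(n-k,n)$-form $\gamma$ on $X$, put $\omega_\gamma=p_*q^*(\sigma^k\wedge\gamma)$. This is a holomorphic $k$-form on $B$. It is induced by a correspondence, so it extends to a smooth compactification. Since $q^*\sigma$ vanishes on the fibers,
\begin{equation}\label{Forms}
\omega_\gamma(u_1,\dots,u_k)=\pm k!\int_{L_b}\theta(u_1)\wedge\dots\wedge\theta(u_k)\wedge j_b^*\gamma .
\end{equation}

Suppose that $\cl\circ\psi_{\mathcal L}$ is constant. Choose $R$ over which the family and a point $b_0$ are defined, and take $b\in B$ generic over $R$. The equality $\cl(L_b)=\cl(L_{b_0})$ holds over some $S'\to S$. After shrinking $S'$, the point $b$ defines a smooth morphism from $S'$ to the spread of $B$. The fiber $B'$ of $S'$ over $s_0$ is then nonempty and smooth over $B$. The pull-back of the cycle $\mathcal L-B\times L_{b_0}$ has zero Betti class on $B'\times X$. So the pull-back of $\omega_\gamma$ to $B'$ is exact. It extends holomorphically to a smooth compactification, so it is zero. By (\ref{Forms}), condition $\clubsuit$ and duality, the map (\ref{GysinMap}) is zero.

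Conversely, suppose that (\ref{GysinMap}) is zero for all $k\geq1$. Take $z=\psi_{\mathcal L}(b)-\psi_{\mathcal L}(b')$ with $b,b'$ general. Then $K_k\otimes\CC$ contains $H^{n-k,n}$, $H^{n,n-k}$ and $T\cdot H^{2n-k-2}(X,\CC)$. By (\ref{Types}), $T^kK_k\otimes\CC$ contains every $H^{r,s}$ with $r+s=2n+k$ and $\min(r,s)\leq n$. A complementary Hodge substructure therefore has Hodge coniveau $\geq n+1$. The generalized Hodge conjecture places it in $N^{n+1}H^{2n+k}(X)$, and Lemma~\ref{Coniveau} applies.

For $n=2$, the required cases of that conjecture are known. The complement is zero for $k=1$, and consists of Hodge classes of curves for $k=2$. For $k\geq3$, hard Lefschetz gives $H^{4+k}(X)=h^kH^{4-k}(X)$.
\end{proof}

\section{Rational Equivalence}\label{SectionRational}
We work under the hypotheses of Theorem~\ref{ThmRational}, with $\dim B>0$. Condition $\clubsuit$ implies that $B$ is generically finite over $Z$. Desingularizing the generic cycle parametrized by $\bar B$ gives a Lagrangian family over an open subset of $\bar B$. It is again complete and of maximal variation, because $V$ and $\theta$ are birational invariants. So we may assume that $B$ is open in $\bar B$, that $p$ is smooth, and that $\theta$ is bijective everywhere.

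Let $\|\cdot\|$ be the Hodge norm on $V$. Let $\bar B^\circ$ be the open set where $\bar B$ is smooth and unramified over $Z$.

\begin{lmm}\label{Estimate}
Near every $b_0\in\bar B^\circ$ there are a Hermitian metric $|\cdot|$ on $\bar B$ and a constant $C_0$ such that $|u|\leq C_0\|\theta(u)\|$ for all vectors $u$ tangent to $B$.
\end{lmm}
\begin{prf}
Let $F_b(\ell_0,\dots,\ell_n)$ be the Chow form of the cycle $Y_b$ parametrized by $b$. For general linear forms, the product formula gives
\[f(b):=\frac{F_b(\ell'_0,\ell_1,\dots,\ell_n)}{F_b(\ell_0,\ell_1,\dots,\ell_n)}=\prod_{x\in Y_b\cap\{\ell_1=\dots=\ell_n=0\}}\frac{\ell_0'}{\ell_0}(x),\]
where points are counted with multiplicity. General values of $F_b$ are homogeneous coordinates on the space of Chow forms, and the ratio of two of them is a product of $n+1$ functions of type $f$. As $\bar B\to Z$ is unramified at $b_0$, the forms $d\log f$ span the cotangent space there. So it suffices to bound $u(\log f)$.

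The projection $(\ell_0:\dots:\ell_n)$ is finite on $Y_b$ for $b$ near $b_0$. Put $\zeta=(\ell_1/\ell_0,\dots,\ell_n/\ell_0)$. Let $g$ be a smooth function, supported near the finite set $Y_{b_0}\cap\zeta^{-1}(0)$ and equal to a branch of $\log(\ell_0'/\ell_0)$ on a smaller neighborhood. For $b$ near $b_0$, the trace of $g|_{Y_b}$ under $\zeta$ is holomorphic on a fixed ball around $0\in\CC^n$. Let $\chi$ be a smooth radial $(n,n)$-form of mass $1$ supported in this ball. Then $\eta=g\,\zeta^*\chi$ is a smooth form on $X$, and the mean value property gives $\log f(b)=\int_{L_b}j_b^*\eta$. Hence
\[u(\log f)=\int_{L_b}\tilde u\lrcorner q^*d\eta,\]
where $\tilde u$ is a smooth lift of $u$ of type $(1,0)$.

Give $X$ a Kähler metric in the class $h$. Where $j_b$ is an immersion, the integrand depends only on the normal component of $q_*\tilde u$. Contraction with $\sigma$ identifies the normal space of a Lagrangian subspace with its dual, and sends this component to $\theta(u)$. The inverse identification is uniformly bounded, by compactness of the bundle of Lagrangian subspaces of $T_X$. So $|u(\log f)|$ is at most a constant times $\int_{L_b}|\theta(u)|\,d\mathrm{vol}$. The volume of $L_b$ is constant, and the $L^2$ norm of $\theta(u)$ is a fixed multiple of its Hodge norm. The Cauchy-Schwarz inequality concludes the proof.
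\end{prf}

\begin{proof}[Proof of Theorem~\ref{ThmRational}]
Let $C\subset\bar B$ be a general complete intersection curve. It lies in $\bar B^\circ$, and $\pi_1(C\cap B)\to\pi_1(B)$ is surjective. We show that every nonzero subbundle $\mathcal N\subset\Omega_{\bar B}|_C$ has negative degree.

On $C\cap B$, the form $\theta$ and the polarization identify $\Omega_B$ with the Hodge bundle $V^{0,1}$, whose Hodge metric has seminegative curvature. So $\log\|s\|$ is subharmonic on $C\cap B$ for each local generator $s$ of $\det\mathcal N$. By Lemma~\ref{Estimate}, it is bounded above near the points of $C\setminus B$. It therefore extends to a subharmonic function, and $\deg\mathcal N\leq0$.

If $\deg\mathcal N=0$, the curvature of $\det\mathcal N$ vanishes on $C\cap B$. This curvature is the sum of two nonpositive terms. One comes from the second fundamental form of $\mathcal N$, and the other from the adjoint $V^{0,1}\to V^{1,0}$ of the derivative of the period map. Both maps must vanish on $\mathcal N$, so $\mathcal N$ is flat for the Gauss-Manin connection. Its fiber is then a nonzero monodromy invariant subspace of $V_\CC$ of type $(0,1)$. This contradicts Proposition~\ref{Monodromy}.

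Thus every nonzero quotient bundle of $T_{\bar B}|_C$ has positive degree, and $T_{\bar B}|_C$ is ample~\cite{Hartshorne}. A normal projective variety whose tangent bundle is ample on a complete curve in its smooth locus is rationally connected. This is the theorem of Bogomolov and McQuillan~\cite[Theorem 1]{KST}, for the foliation given by the whole tangent sheaf. So $\bar B$ is rationally connected. A desingularization of $\bar B$ then has $CH_0=\mathbb Z$, and $\psi_{\mathcal L}$ is constant.
\end{proof}

\end{document}
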